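\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\s}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\mathrm{OPT}}

\title{Persuading Voters, Simply: A Common Belief Is a Ranking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Why is it hard to design a public message that wins an election?}
Castiglioni, Celli, and Gatti proved that, unless $\mathsf{P}=\mathsf{NP}$, the best winning probability attainable by public signaling under a $k$-voting rule admits no efficient multiplicative approximation, even with two candidates.
We prove their theorem in a few lines.
States of nature are the vertices of a directed graph, voters are its arcs, and a voter backs the sender only if she considers her head more likely than her tail.
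Sorting the states by posterior probability then turns any winning signal into a large acyclic subgraph.
The same construction shows that it is $\mathsf{NP}$-hard even to distinguish certain victory from certain defeat.
We also give short proofs of the contrasting positive results, namely that optimal private signaling takes polynomial time under $k$-voting rules and plurality voting.
\end{abstract}

\section{Introduction}

Voters usually know less about the candidates than those who campaign for them.
A campaigner can exploit this advantage by choosing what to disclose, even when every voter reasons correctly about what she hears.
In \emph{Bayesian persuasion}~\citep{KG11}, this choice is modeled by a \emph{sender} who commits to a randomized map from a hidden state of nature to signals.

\citet{CCG19} showed that the complexity of the sender's task depends on the communication channel.
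If each voter can be addressed \emph{privately}, an optimal scheme can be found in polynomial time.
If all voters hear the same \emph{public} signal, no polynomial-time algorithm guarantees any positive fraction of the optimum, unless $\mathsf{P}=\mathsf{NP}$.
This inapproximability theorem is our main subject, and we ask: \emph{how little does one need to know about a common belief in order to prove it?}

It is enough to know that a belief orders the states.
Consider a voter who supports the sender only when she finds state $j$ more likely than state $i$, and draw her as an arc from $i$ to $j$.
Supporters who share a belief cannot form a directed cycle.
Conversely, any acyclic set of such voters is won by a signal whose likelihood increases along a topological order.

\textbf{Original contributions}.
Our main contribution is a proof of the inapproximability theorem, at full strength, from this observation (Theorem~\ref{th:public}).
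Its only external ingredient is the $\mathsf{NP}$-completeness of FEEDBACK ARC SET~\citep{Karp72}, and it can be read directly after Section~\ref{sec:model}.
The original proof uses two families of voters.
A replicated family forces every winning posterior to be uniform on a set of prescribed size, and a family with large penalties tests that set.
Ours has one voter per arc and leaves the threshold unchanged.
It never has to control the shape of the posterior, so the longer direction of the original proof becomes a sorting step.

The construction also covers plurality voting (Corollary~\ref{cor:plurality}), and a short additional argument widens the gap to $0$ versus $1$ (Theorem~\ref{th:gap}).
For the private side of the contrast, we solve each of the two voting rules by one explicit linear program, without duality or separation oracles (Theorems~\ref{th:k} and~\ref{th:pl}).
The further results of \citet{CCG19} on general and anonymous objectives are neither used nor reproved.

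\section{Related Works}

Persuasion of an electorate by a public signal was studied by \citet{AC16}, and \citet{Cheng15} gave approximation schemes for it that relax both the incentive constraints and the threshold.
\citet{AB19} introduced private persuasion of receivers without externalities, and \citet{DX17} developed its algorithmic theory for many states.

The proof of Theorem~\ref{th:public} by \citet{CCG19} reduces from MAXIMUM $k$-SUBSET INTERSECTION.
Later, \citet{CCG20} related winning posteriors to feasible subsystems of linear inequalities.
Through two-prover games, they obtained a quasi-polynomial lower bound for approximately persuasive schemes under the Exponential Time Hypothesis.
Among earlier reductions in persuasion, the closest to ours is that of \citet[Section~6]{DX17}, which builds on \citet{Cheng15}.
There, both voters and states are vertices of a graph, and the supporters at any posterior form an independent set.
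They use this for the expected number of votes, but their gadget could also be combined with a threshold to obtain inapproximability.
That route needs payoffs that encode whole neighborhoods and an argument that adjacent voters have incompatible incentives.
In our reduction a voter compares just two states, and her incentive constraint is already the constraint of the problem we reduce from.

Several of our tools are classical.
Encoding acyclicity by inequalities $x_j-x_i\ge 1$ is a standard way to show that finding a largest feasible subsystem is hard~\citep{San93,AK98}.
What we add is that its solutions can serve directly as likelihoods of public signals.
The degree-balancing step in Theorem~\ref{th:gap} is known from work on feedback arc sets in Eulerian digraphs; see \citet{PP15}, who credit the multigraph case to Flier.
The circle in Theorem~\ref{th:k} is the systematic sampling of \citet{Mad49}, or the wrap-around rule of \citet{McN59}.
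It replaces the formula of \citet{AB19} on which the programs of \citet{CCG19} and \citet{CG21} rely.
Theorem~\ref{th:pl} uses the formulation of \citet{Bal98} for a union of polytopes.

\section{Model}\label{sec:model}

We work in the setting of \citet{CCG19}.
There are a finite set $R$ of voters, candidates $C=\{c_0,\ldots,c_\ell\}$, and a set $\Theta$ of $n$ states of nature with a common prior $\mu$ of full support.
Voter $r$ obtains utility $u_r(\theta,c)$ by voting for $c$ in state $\theta$, whatever the others do.
All data are rational and given explicitly.
We write $[n]=\{1,\ldots,n\}$.

The sender commits to a \emph{signaling scheme} $\phi$, which in state $\theta$ draws a profile of signals $\s=(s_r)_{r\in R}$ with probability $\phi(\theta,\s)$.
Voter $r$ sees $s_r$, forms her posterior by Bayes' rule, and votes for a candidate of greatest expected utility, breaking ties in the sender's favor.
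An unrestricted scheme is called \emph{private}.
A scheme is \emph{public} if all voters receive the same signal $\gamma$.
In that case they share one posterior $p$, with $p_\theta$ proportional to $\mu(\theta)\phi(\theta,\gamma)$.

The sender maximizes the probability $W(\phi)$ that $c_0$ wins.
Under a \emph{$k$-voting rule}, where $k\in[|R|]$ is part of the input, $c_0$ wins if it collects at least $k$ votes.
Under \emph{plurality voting}, it wins if it collects strictly more votes than every other candidate.
The two optimization problems are called \textsf{K-V} and \textsf{PL-V}.

In a private scheme, replacing each signal by the vote it induces loses nothing.
We may therefore assume that signals are recommended candidates and that the scheme is \emph{persuasive}:
\begin{equation}\label{eq:ic}
\sum_{\theta}\mu(\theta)\,\phi_r(\theta,c)\bigl(u_r(\theta,c)-u_r(\theta,c')\bigr)\ge 0
\qquad\forall r\in R,\ \forall c,c'\in C,
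\end{equation}
where $\phi_r(\theta,c)$ is the probability that $c$ is recommended to $r$ in state $\theta$.

To \emph{compute} a scheme is to list its nonzero probabilities.
Let $\opt$ be the best value of a public scheme.
An approximation with factor $\alpha\in(0,1]$, where $\alpha$ may depend arbitrarily on the instance, is a public scheme with $W(\phi)\ge\alpha\,\opt$.
With two candidates, $W(\phi)$ is evaluated by counting the votes after each listed signal.
Hence \emph{any such approximation decides whether $\opt>0$}.
So does any numerical estimate between $\alpha\,\opt$ and $\opt/\alpha$.

\begin{example}\label{ex}
Take three equally likely states and three voters, named $(1,2)$, $(2,3)$, and $(3,1)$.
Voter $(i,j)$ gets $\one[\theta=j]$ from $c_0$ and $\one[\theta=i]+1/9$ from $c_1$, so she supports $c_0$ when $p_j-p_i\ge 1/9$.
Without information, nobody does.
A public signal sent with probability $\theta/3$ in state $\theta$ gives the posterior $(1/6,2/6,3/6)$ and wins the first two voters.
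No public signal wins all three, since that would require $p_1<p_2<p_3<p_1$.
\end{example}

\section{Private Signaling under a $k$-Voting Rule}

We keep track of three probabilities, all conditional on the state $\theta$.
They are the probability $\beta_\theta$ that $c_0$ wins, the probability $x_{\theta r}$ that $r$ votes for $c_0$, and the probability $y_{\theta r}$ that both happen.
This suggests the following linear program (LP), with all variables in $[0,1]$:
\begin{subequations}\label{lp:k}
\begin{align}
\max\ \ &\sum_\theta\mu(\theta)\beta_\theta\\
\text{s.t.}\ \ &\sum_\theta\mu(\theta)\,x_{\theta r}\bigl(u_r(\theta,c_0)-u_r(\theta,c)\bigr)\ge0&&\forall r,c\label{lp:k-ic}\\
&y_{\theta r}\le x_{\theta r},\quad y_{\theta r}\le\beta_\theta&&\forall\theta,r\label{lp:k-y}\\
&\sum_r y_{\theta r}\ge k\beta_\theta&&\forall\theta.\label{lp:k-sum}
\end{align}
\end{subequations}

\begin{theorem}[\citealp{CCG19}]\label{th:k}
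An optimal private scheme for \textsf{K-V} can be computed in polynomial time.
\end{theorem}

\begin{proof}
The three probabilities of any persuasive scheme $\phi$ are feasible for LP~\eqref{lp:k} and have value $W(\phi)$.
In particular, \eqref{lp:k-sum} holds because every victory comes with at least $k$ votes.

Conversely, take an optimal solution and fix $\theta$.
If $\beta_\theta>0$, bend $[0,\beta_\theta)$ into a circle and lay half-open segments of lengths $y_{\theta r}$, $r\in R$, end to end around it.
By~\eqref{lp:k-y} no segment overlaps itself, and by~\eqref{lp:k-sum} they go around at least $k$ times.
So every point of $[0,\beta_\theta)$ lies in the segments of at least $k$ distinct voters.
If $\beta_\theta=0$, let all segments be empty.
Enlarge the segment of $r$ to a set $I_r\subseteq[0,1)$ of length $x_{\theta r}$ by adding the leftmost part of its complement.

In state $\theta$, draw $t$ uniformly from $[0,1)$.
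Recommend $c_0$ to $r$ if $t\in I_r$, and otherwise recommend a fixed maximizer of $u_r(\theta,\cdot)$.
Recommendations of the first kind contribute a nonnegative total to~\eqref{eq:ic} by~\eqref{lp:k-ic}, and those of the second kind contribute only nonnegative terms.
The scheme is thus persuasive, and $c_0$ wins whenever $t<\beta_\theta$.
The sets $I_r$ have $O(|R|)$ endpoints in all, so each state uses $O(|R|)$ profiles, which can be listed efficiently.
\end{proof}

\section{Private Signaling under Plurality Voting}

We use two standard facts.
First, a polytope of nonnegative matrices defined by integer bounds on row and column sums has integer vertices~\citep{HK56}.
Second, a rational point of a polytope given by rational inequalities can be written as a convex combination of vertices in polynomial time~\citep[Section~6.5]{GLS88}.

\begin{theorem}[\citealp{CCG19}]\label{th:pl}
An optimal private scheme for \textsf{PL-V} can be computed in polynomial time.
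\end{theorem}

\begin{proof}
Let $P_0$ be the polytope of nonnegative $R\times C$ matrices with unit row sums.
Its vertices are the incidence matrices of the vote profiles.
For $j\in[|R|]$, define $P_j\subseteq P_0$ by requiring column $c_0$ to sum to at least $j$ and each other column to at most $j-1$.
The vertices of $P_j$ are integer, hence they are winning profiles.

Introduce variables $\lambda_{\theta j}\ge0$ and matrices $X^{\theta j}$, for $\theta\in\Theta$ and $0\le j\le|R|$.
Maximize $\sum_\theta\mu(\theta)(1-\lambda_{\theta0})$ subject to~\eqref{eq:ic} and
\[
\sum_j\lambda_{\theta j}=1,\qquad
X^{\theta j}\in\lambda_{\theta j}P_j,\qquad
\phi_r(\theta,c)=\sum_jX^{\theta j}_{rc}.
\]
The middle condition means that the right-hand sides defining $P_j$ are multiplied by $\lambda_{\theta j}$, which forces $X^{\theta j}=0$ when $\lambda_{\theta j}=0$.
This is an LP of polynomial size.

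Given a persuasive scheme $\phi$, label losing profiles by $0$ and winning profiles by the number of votes for $c_0$.
Conditionally on $\theta$, let $\lambda_{\theta j}$ be the probability of label $j$, and let $X^{\theta j}_{rc}$ be the probability that the label is $j$ and $r$ votes for $c$.
This is a feasible solution of value $W(\phi)$.

Conversely, take an optimal solution.
In state $\theta$, draw $j$ with probability $\lambda_{\theta j}$, and recommend a random vertex of $P_j$ with mean $X^{\theta j}/\lambda_{\theta j}$.
This scheme has marginals $\phi_r$, so it is persuasive, and $c_0$ wins whenever $j\ne0$.
\end{proof}

\section{Public Signaling}

We come to the main result.
Our starting point is MAXIMUM ACYCLIC SUBGRAPH (MAS).

\begin{definition}[MAS]
An instance consists of a loopless directed graph $G=([n],A)$ with $n\ge2$ and an integer $k\in[|A|]$.
A \emph{ranking} is a bijection $\pi:[n]\to[n]$, and an arc $(i,j)$ is \emph{forward} if $\pi(i)<\pi(j)$.
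The question is whether some ranking has at least $k$ forward arcs.
\end{definition}

A set of arcs is acyclic exactly when some ranking makes all of them forward.
So MAS is FEEDBACK ARC SET with budget $|A|-k$, which is $\mathsf{NP}$-complete~\citep{Karp72}.

\begin{theorem}[\citealp{CCG19}]\label{th:public}
Unless $\mathsf{P}=\mathsf{NP}$, no polynomial-time algorithm achieves any positive approximation factor for \textsf{K-V} with public signaling, even when there are only two candidates.
\end{theorem}

\begin{proof}
We map an instance $(G,k)$ of MAS to an election in which $\opt>0$ if and only if some ranking has at least $k$ forward arcs.

\textbf{Mapping}.
The states are the vertices, with the uniform prior.
The voters are the arcs, and $c_0$ needs $k$ votes.
Voter $r=(i,j)$ has utilities
\[
u_r(\theta,c_0)=\one[\theta=j],\qquad u_r(\theta,c_1)=\one[\theta=i]+1/n^2.
\]
At a posterior $p$, she therefore votes for $c_0$ exactly when $p_j-p_i\ge1/n^2$.

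\textbf{If}.
Let $\pi$ have at least $k$ forward arcs.
In state $\theta$, send a signal $\gamma$ with probability $\pi(\theta)/n$, and another signal otherwise.
The posterior after $\gamma$ is $p_\theta=\pi(\theta)/N$, where $N=1+\cdots+n<n^2$.
Every forward arc $(i,j)$ has $p_j-p_i\ge1/N>1/n^2$ and votes for $c_0$.
Hence $\opt\ge\Pr[\gamma]=N/n^2>1/2$.

\textbf{Only if}.
Suppose that $c_0$ wins after some signal, with posterior $p$.
Rank the states by nondecreasing $p_\theta$.
Each of the at least $k$ supporters $(i,j)$ of $c_0$ has $p_i<p_j$, so it is a forward arc.
\end{proof}

The proof does not depend on how voters break ties, since the supporters in the ``if'' part strictly prefer $c_0$.
It also applies unchanged to graphs with parallel arcs and loops.
Parallel arcs are identical voters, and a loop is never forward and never votes for $c_0$.

\begin{corollary}[\citealp{CCG19}]\label{cor:plurality}
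Theorem~\ref{th:public} also holds for \textsf{PL-V}.
\end{corollary}

\begin{proof}
If $|A|\ge2k$, the answer to MAS is ``yes'', because any ranking or its reverse makes at least half of the arcs forward.
Otherwise, add loops until there are $2k-1$ arcs and apply the mapping.
With two candidates and $2k-1$ voters, plurality voting is the $k$-voting rule.
\end{proof}

This completes the new proof of the known hardness results.
The same mapping gives the largest possible gap if we arrange for \emph{every} signal to carry a good ranking.

\begin{theorem}\label{th:gap}
For both \textsf{K-V} and \textsf{PL-V} with public signaling and two candidates, it is $\mathsf{NP}$-hard to distinguish $\opt=0$ from $\opt=1$.
\end{theorem}

\begin{proof}
Pad $(G,k)$ to $2k-1$ arcs as above.
Add a vertex $z$.
For each old vertex $v$, add just enough copies of $(z,v)$ or of $(v,z)$ to make the in-degree and out-degree of $v$ equal.
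Since total in-degree equals total out-degree, $z$ also has equal in- and out-degree, say $D$.
The resulting graph $G'$ has $2k'-1$ arcs, where $k'=k+D$.

To \emph{rotate} a ranking of $G'$, move its first vertex to the last position.
Loops aside, the outgoing arcs of that vertex stop being forward and its equally many incoming arcs become forward.
Rotation therefore preserves the number of forward arcs.
Every ranking can be rotated until $z$ is first, and then exactly $D$ of the new arcs are forward.
So $G'$ has a ranking with at least $k'$ forward arcs if and only if $G$ has one with at least $k$.

Apply the mapping to $(G',k')$, with $n$ and $N$ now referring to $G'$.
The two voting rules coincide in this election.
If there is no such ranking, then $\opt=0$.
Otherwise, let $\pi_1,\ldots,\pi_n$ be the successive rotations of one, and set
\[
\phi(\theta,\gamma_t)=\pi_t(\theta)/N\qquad\forall t\in[n].
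\]
Each state takes each rank exactly once, so these probabilities sum to $1$ over $t$.
The posterior after $\gamma_t$ is $\pi_t/N$, at which $c_0$ wins as in the proof of Theorem~\ref{th:public}.
Hence $\opt=1$.
\end{proof}

In particular, for any $\varepsilon<1$, it is $\mathsf{NP}$-hard to compute a public scheme of value at least $\opt-\varepsilon$.

\section{Discussion and Future Research}

Public persuasion is hard already when each voter's utility varies in only two states.
All voters must accept the same ranking of the states, and choosing that ranking is one of Karp's problems.
Private signals remove this requirement: incentives then constrain only the marginals, which can be coupled efficiently.

Our voters respond to differences of order $1/n^2$ in expected utility.
The reduction therefore says nothing about voters who tolerate a constant loss, for whom \citet{CCG20} give a quasi-polynomial algorithm and a conditional lower bound.
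It would be interesting to find a comparably direct proof of that lower bound.

\end{document}
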